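\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title[Components of Dynkin Tree Class]
{Powers of the Radical and Auslander-Reiten Components of Dynkin Tree Class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Triangulated category, Auslander-Reiten quiver, radical, superadditive function}

\begin{abstract}
Diveris, Purin and Webb proved that a stable Auslander-Reiten component of Dynkin tree class exhausts the indecomposable objects of a connected, Hom-finite, Krull-Schmidt triangulated category, and that the category is then locally finite. We deduce their theorem from one inequality between the dimensions of powers of the radical. The argument treats finite and infinite components together, and it needs neither Coxeter transformations nor the theory of locally finite categories.
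\end{abstract}

\maketitle

\section{Main result}

Throughout, $\calC$ is a Hom-finite, Krull-Schmidt triangulated category over a field $k$, and $\tau$ is the Auslander-Reiten translate, wherever it is defined. As in \cite{DPW}, a \textit{stable component} is a full component $\Gamma$ of the Auslander-Reiten quiver of $\calC$ on which $\tau$ and $\tau^{-1}$ are everywhere defined, and which is closed under both. Riedtmann's structure theorem \cite{Rie, XZ} presents $\Gamma$ as a quotient $\ZZ T/G$, and the labelled tree $T$ is called its \textit{tree class}. Nothing is assumed about Auslander-Reiten triangles outside $\Gamma$, or about the position of the shifts of objects of $\Gamma$.

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Diveris, Purin and Webb \cite[Theorem 1.1]{DPW}}]
\label{main}
Suppose that $\calC$ is connected and that its Auslander-Reiten quiver has a stable component $\Gamma$ whose tree class is a Dynkin diagram. Then all indecomposable objects of $\calC$ lie in $\Gamma$. Moreover $\calC$ is locally finite, it has Auslander-Reiten triangles, and its indecomposable objects fall into finitely many shift-classes.
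\end{theorem}

The case of the bounded derived category of a finite dimensional algebra is due to Scherotzke \cite{Sch}. The general proof in \cite{DPW} uses the function $\dim\Hom(M,-)$, which is additive except on the meshes ending at $M$ and at $M[1]$. A lemma of Dlab and Ringel \cite{DR} on Coxeter transformations then puts every indecomposable object in some shift of $\Gamma$. To see that these shifts coincide takes two further arguments. For finite $\Gamma$ the authors appeal to the theorem of Xiao and Zhu \cite{XZ} that a connected locally finite category has just one component. For infinite $\Gamma$ they use the description of the admissible automorphism groups of $\ZZ T$ and the periodicity of the Coxeter transformation.

We keep from \cite{DPW} the idea of counting morphisms out of $M$ along the meshes, but at $n$ steps from the starting point we count only those in the $n$th power of the radical. Additivity is weakened to an inequality, and in return the exception at $M$ disappears. Since the inequality cannot hold on a long stretch of $\ZZ T$, the remaining exception $M[1]$ must appear in $\Gamma$ within a bounded number of steps. Every assertion of the theorem follows from this, and none of the results just mentioned is needed. The only property of Dynkin diagrams we use, apart from their finiteness, is that they carry positive, strictly subadditive weights.

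The ingredients have a history. The sequence of radical powers in Lemma~\ref{radical} comes from the work of Igusa and Todorov \cite{IT} on almost split sequences, which Iyama \cite{Iya} extended to $\tau$-categories. The delicate point in that theory is exactness at the middle term, which we do not require. Radical layers in Dynkin type are also studied in \cite[Theorem 4.6.5]{LT} for derived categories of hereditary algebras, and in \cite[Theorem 6.5]{Tom} for deformed mesh algebras. The use of positive weights goes back to Vinberg and to Happel, Preiser and Ringel \cite{HPR}, and the summation against a sine in Lemma~\ref{weights} is the discrete form of Sturm's comparison argument.

Our terminology is that of \cite{DPW}. Thus \textit{Hom-finite} means that all morphism spaces have finite dimension, and \textit{Krull-Schmidt} that objects are finite direct sums of objects with local endomorphism rings. The category is \textit{connected} if, however its indecomposable objects are divided into two non-empty classes, some non-zero morphism goes from one class to the other. It is \textit{locally finite} if each indecomposable object has non-zero morphisms to or from only finitely many indecomposable objects, up to isomorphism. The \textit{shift-class} of $X$ consists of the objects isomorphic to some $X[n]$ with $n\in\ZZ$. The basic properties of Auslander-Reiten triangles may be found in \cite[Ch.~I, \S4]{Hap}.

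\section{Superadditive functions}

Let $\Gamma\cong\ZZ T/G$ be a stable component with $T$ a Dynkin diagram, not necessarily simply laced. We draw $\ZZ T$ in columns in the usual way, so that arrows go one column to the right and $\tau$ goes two columns to the left. Explicitly, call the vertices of the tree $T$ alternately even and odd. Then \textit{column $n$} is the finite set of pairs $(n,i)$, where $i$ is a vertex of $T$ with the same parity as $n$. Let $X(n,i)$ be the image of $(n,i)$ in $\Gamma$. We say that this object \textit{occurs} in column $n$; an object may occur in many columns. The Auslander-Reiten triangles of $\Gamma$ are
\begin{equation}
\label{mesh}
X(n-1,i)\to\bigoplus_j X(n,j)^{a_{ij}}\to X(n+1,i)\to X(n-1,i)[1],
\end{equation}
where $(2\delta_{ij}-a_{ij})$ is the Cartan matrix of $T$ and $j$ runs over the neighbours of $i$. This only spells out what it means to have tree class $T$, and the group $G$ will play no further part.

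A real-valued function $\phi$ on the vertices in columns $m,\dots,m+h$ of $\ZZ T$ will be called \textit{superadditive} if
\begin{equation}
\label{super}
\phi(n-1,i)+\phi(n+1,i)\le\sum_j a_{ij}\,\phi(n,j)
\end{equation}
whenever $m<n<m+h$ and $(n+1,i)$ is a vertex. We do not ask that $\phi$ come from a function on $\Gamma$.

\begin{lemma}
\label{weights}
There is an integer $h\ge2$, depending only on $T$, such that every non-negative superadditive function on columns $m,\dots,m+h$ vanishes on column $m$.
\end{lemma}

\begin{proof}
Because $T$ is Dynkin, there are numbers $v_i>0$ with $\sum_i v_ia_{ij}<2v_j$ for all $j$. For instance, the coefficients of the simple roots in the sum of the positive roots satisfy $2v_j-\sum_i v_ia_{ij}=2$, by \cite[Ch.~VI, \S1.10]{Bou}. Take $h\ge 2$ so large that $\lambda=2\cos(\pi/h)$ satisfies
\begin{equation}
\label{choice}
\sum_i v_ia_{ij}\le\lambda v_j\quad\text{for all } j.
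\end{equation}

Given such a function $\phi$, let $b_t=\sum_i v_i\,\phi(m+t,i)\ge 0$ be its weighted sum over column $m+t$. Multiplying \eqref{super} by $v_i$ and summing over $i$ gives $b_{t-1}+b_{t+1}\le\lambda b_t$ for $0<t<h$. The numbers $s_t=\sin(t\pi/h)$ are positive in this range, and they satisfy $s_0=s_h=0$ and $s_{t-1}+s_{t+1}=\lambda s_t$. Hence
$$
0\ge\sum_{t=1}^{h-1}s_t\,(b_{t-1}-\lambda b_t+b_{t+1})=s_1b_0+s_{h-1}b_h,
$$
all other terms cancelling. Therefore $b_0=0$.
\end{proof}

Superadditive functions are supplied by the radical $\Rad$ of $\calC$. Recall that this is the ideal whose members between indecomposable objects are the non-isomorphisms. We write $\Rad^n$ for its $n$th power, with $\Rad^0=\Hom$. Each $\Rad^n(M,-)$ is a $k$-linear subfunctor of $\Hom(M,-)$, and so preserves finite direct sums. In an Auslander-Reiten triangle
$$
U\xrightarrow{\alpha}V\xrightarrow{\beta}W\to U[1]
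$$
both $\alpha$ and $\beta$ lie in the radical, and every radical morphism to $W$ factors through $\beta$.

\begin{lemma}
\label{radical}
For such a triangle, let $M$ be an indecomposable object with $M[1]\not\cong W$. Then for every $n\ge1$,
$$
\dim\Rad^{n-1}(M,U)+\dim\Rad^{n+1}(M,W)\le\dim\Rad^n(M,V).
$$
\end{lemma}

\begin{proof}
Composition with $\alpha$ and $\beta$ gives linear maps
$$
\Rad^{n-1}(M,U)\xrightarrow{\alpha_*}\Rad^n(M,V)\xrightarrow{\beta_*}\Rad^{n+1}(M,W)
$$
with $\beta_*\alpha_*=0$. It is enough to show that $\beta_*$ is surjective and $\alpha_*$ is injective.

The last space is spanned by composites $rs$ with $s\in\Rad^n(M,Z)$ and $r\in\Rad(Z,W)$. Writing $r=\beta r'$ we get $rs=\beta_*(r's)$, so $\beta_*$ is surjective.

Every morphism $M[1]\to W$ is radical, and so factors through $\beta$. Thus in the exact sequence
$$
\Hom(M,V[-1])\to\Hom(M,W[-1])\to\Hom(M,U)\to\Hom(M,V)
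$$
the first map is surjective. The last map is therefore injective, and $\alpha_*$ is a restriction of it.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $h$ be as in Lemma~\ref{weights}. Let $X$ be any object of $\Gamma$, occurring in column $m$ say, and let $M$ be any indecomposable object of $\calC$.

\medskip
Step 1: We prove the following two statements.
\begin{enumerate}
\item[(a)] If $\Hom(M,X)\ne0$ then $M[1]$ occurs in one of the columns $m+2,\dots,m+h$.
\item[(b)] If $\Hom(X,M)\ne0$ then $M[-1]$ occurs in one of the columns $m-h,\dots,m-2$.
\end{enumerate}
Suppose that $M[1]$ occurs in none of the columns $m+2,\dots,m+h$. By Lemma~\ref{radical}, applied to the triangles \eqref{mesh}, the function
$$
\phi(n,i)=\dim\Rad^{n-m}(M,X(n,i))
$$
is superadditive on columns $m,\dots,m+h$. By Lemma~\ref{weights} it vanishes on column $m$, so $\Hom(M,X)=0$. This proves (a). Statement (b) is (a) for the opposite category, in which the shift is $[-1]$ and the objects $X(-n,i)$ form Auslander-Reiten triangles of the same shape \eqref{mesh}.

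\medskip
Step 2: We deduce that $\Gamma$ is the whole quiver and that $\calC$ is locally finite. Taking $M=X$ in (a) and (b) shows that $\Gamma$ is closed under $[1]$ and $[-1]$. Now (a) and (b) say that the indecomposable objects with a non-zero morphism to or from $X$ all lie in $\Gamma$, and that there are finitely many of them. Since $\calC$ is connected, no indecomposable object lies outside $\Gamma$. Hence $\calC$ is locally finite, and it has Auslander-Reiten triangles because $\Gamma$ is stable.

\medskip
Step 3: We count the shift-classes. Repeated use of the case $M=X$ of (a) and (b) shows that the objects $X[r]$, for $r\in\ZZ$, occur in columns $m_r$ with $2\le m_{r+1}-m_r\le h$. So any $h$ consecutive columns meet every shift-class. These columns have finitely many vertices, and the proof of Theorem~\ref{main} is complete.\qed

\medskip
Although the theorem does not call for it, the bound can be made explicit. If $h$ is the Coxeter number of $T$, then \eqref{choice} holds with equality for a Perron-Frobenius eigenvector $v$, and the number of positive roots is $h|T_0|/2$, where $T_0$ is the vertex set of $T$ (see \cite[Ch.~V, \S6.2]{Bou}). Two adjacent blocks of $h$ columns have $h|T_0|$ vertices between them, and each block meets every shift-class. There are therefore at most as many shift-classes as positive roots. Equality holds for the bounded derived category of a Dynkin quiver.

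\begin{thebibliography}{DPW}

\bibitem[Bou]{Bou} N. Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, Paris, 1968.

\bibitem[DPW]{DPW} K. Diveris, M. Purin and P. Webb, \textit{Combinatorial restrictions on the tree class of the Auslander-Reiten quiver of a triangulated category}, Math. Z. 282 (2016), 405--410; arXiv:1502.06275.

\bibitem[DR]{DR} V. Dlab and C.M. Ringel, \textit{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 6 (1976), no. 173.

\bibitem[Hap]{Hap} D. Happel, \textit{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[HPR]{HPR} D. Happel, U. Preiser and C.M. Ringel, \textit{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 280--294.

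\bibitem[IT]{IT} K. Igusa and G. Todorov, \textit{Radical layers of representable functors}, J. Algebra 89 (1984), 105--147.

\bibitem[Iya]{Iya} O. Iyama, \textit{$\tau$-categories I: Ladders}, Algebr. Represent. Theory 8 (2005), 297--321.

\bibitem[LT]{LT} S. Liu and G. Todorov, \textit{Representation theory of hereditary artin algebras of finite representation type}, arXiv:2506.22987.

\bibitem[Rie]{Rie} C. Riedtmann, \textit{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. 55 (1980), 199--224.

\bibitem[Sch]{Sch} S. Scherotzke, \textit{Finite and bounded Auslander-Reiten components in the derived category}, J. Pure Appl. Algebra 215 (2011), 232--241; arXiv:0902.0518.

\bibitem[Tom]{Tom} R. Tomonaga, \textit{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\bibitem[XZ]{XZ} J. Xiao and B. Zhu, \textit{Locally finite triangulated categories}, J. Algebra 290 (2005), 473--490.

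\end{thebibliography}

\end{document}
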